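# A short variational proof of the Calderón–Zygmund inequality on complete manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Cheng and Thalmaier proved the $L^p$ Calderón–Zygmund inequality for $1<p<2$ under a lower Ricci bound, and for $p>2$ under additional Kato bounds on the curvature and on the derivative of the Ricci tensor. We derive both theorems from one convex minimisation and integration by parts. For $p>2$ the proof needs neither the lower Ricci bound nor any assumption on derivatives of the curvature.

## 1. Introduction

Let $M$ be a complete Riemannian $n$-manifold without boundary, with volume measure $\mu$ and curvature tensor $R$. Let $\Delta=\nabla^*\nabla\ge0$, and let $P_t=e^{-t\Delta}$ be the heat semigroup on functions. The Calderón–Zygmund inequality is

$$
\|\nabla^2u\|_p\le C\big(\|\Delta u\|_p+\|u\|_p\big),\qquad u\in C_c^\infty(M). \tag{CZ$_p$}
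$$

A function $V\ge0$ is in the *Kato class* if $\sup_x\int_0^tP_sV(x)\,ds\to0$ as $t\to0$.

The two main theorems of Cao, Cheng and Thalmaier [CCT, Theorems 1.1 and 1.2] say that $\nabla^2(\Delta+\sigma)^{-1}$ is bounded on $L^p$ for some $\sigma>0$, and hence that (CZ$_p$) holds, in each of the following cases.

* **(I)** $1<p<2$ and $\mathrm{Ric}\ge-K$.
* **(II)** $2<p<\infty$, $\mathrm{Ric}\ge-K$, and both $|R|^2$ and $|\nabla\mathrm{Ric}^\sharp+d^*R|^2$ are bounded by Kato functions.

### Results

**Theorem A.** *If $\mathrm{Ric}\ge-K$ with $K\ge0$, then for $1<p\le2$, $\sigma>0$ and $u\in C_c^\infty(M)$,*
$$
\|\nabla^2u\|_p\le c_p\max\Big\{1,\sqrt{K/(2\sigma)}\Big\}\,\|(\Delta+\sigma)u\|_p ,
$$
*where $c_p$ depends only on $p$.*

**Theorem B.** *Suppose that for some $B>0$,*
$$
\int|R|^2\varphi^2\le B^2\int\big(|\nabla\varphi|^2+\varphi^2\big),\qquad\varphi\in C_c^\infty(M). \tag{F}
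$$
*Then (CZ$_p$) holds for every $1<p<\infty$, with $C=C(n,p,B)$.*

**Corollary C.** *The operator $\nabla^2(\Delta+\sigma)^{-1}$ is bounded on $L^p$ for every $\sigma>0$ if either*

1. *$\mathrm{Ric}\ge-K$ and $1<p\le2$, or*
2. *$|R|^2$ is bounded by a Kato function and $1<p<\infty$.*

Corollary C contains both (I) and (II).

### Earlier results and proofs

Güneysu and Pigola [GP] proved (CZ$_p$) for all $p$ when the Ricci curvature is bounded and the injectivity radius is positive. Marini, Meda, Pigola and Veronelli [MMPV] removed the upper Ricci bound. For $p>2$, nonnegative sectional curvature alone is not sufficient [HMRV].

The proof in [CCT] uses Gaussian bounds, Hessian heat kernel estimates and a Calderón–Zygmund decomposition. For $p>2$ it also uses Bismut formulas and good-$\lambda$ inequalities. Cheng, Thalmaier and Wang [CTW1, CTW2] developed an approach through covariant Riesz transforms, and extended (II) to weighted manifolds. Han and Wang [HW] proved (CZ$_p$) for all $p$ when $R$ is bounded. These later proofs also rest on heat kernel estimates and local volume doubling.

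In 2026, Ouyang, Spector and Stockdale [OSS] replaced the Calderón–Zygmund decomposition by an obstacle problem and obtained a dimension-free weak $(1,1)$ bound for the Euclidean Riesz transform. Chen, Jiang, Li and Li [CJLL] extended this to all complete manifolds. There are versions for Gauss space [CCLZ] and for magnetic Schrödinger operators [O].

Although it is not stated there, Theorem A can be deduced from Bochner's formula and the scalar obstacle decomposition [CJLL, Theorem 1.3]. This is the shortest route to (I) that I know from existing results. That decomposition is proved using semigroup truncation inequalities, a family of regularised equations, a comparison principle and a passage to the limit. It depends on the order structure of real functions.

### What is new

* **Case (II) becomes a short duality argument.** One commutator identity reduces it to $L^q$ estimates for 2-tensors with $q<2$. These follow from the same proposition that proves (I).
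* **The hypotheses of (II) are weakened to (F).** This condition also covers the bounded curvature case of [HW].
* **The decomposition is obtained in one step, for tensors of any rank.** We minimise one functional and compare the minimiser with two competitors.

No heat kernel estimate, volume comparison, covering lemma, maximal function or stochastic analysis is used.

The deduction of a weak type bound from an obstacle decomposition is the idea of [OSS]. The $L^1$ penalty in Lemma 2 is also a known device: it is used to bound the size of supports in [COST], and to produce bounded right-hand sides in nonlinear Calderón–Zygmund theory in [DKM]. I claim neither idea as new. Everything needed from them is proved below.

## 2. Preliminaries

Tensors are real and covariant, and carry the Hilbert–Schmidt norm. The norms used in [CCT] are equivalent to these up to dimensional constants. Write $(S,T)=\int\langle S,T\rangle\,d\mu$. On tensor fields of any fixed rank, including functions, put
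$$
L=\Delta+\sigma,\qquad Q(S,T)=(\nabla S,\nabla T)+\sigma(S,T),\qquad\sigma>0.
$$
The space $W^{1,2}=\{S\in L^2:\nabla S\in L^2\}$ is a Hilbert space with inner product $Q$. For $S\in C_c^\infty$,
$$
\|LS\|_2^2=\|\Delta S\|_2^2+2\sigma\|\nabla S\|_2^2+\sigma^2\|S\|_2^2. \tag{1}
$$

We use two local textbook facts.

* **Interior regularity.** A distribution $v$ with $Lv\in L^2_{\rm loc}$ lies in $W^{2,2}_{\rm loc}$. If $Lv=0$, then $v$ is smooth.
* **Locality.** If $v\in W^{2,2}_{\rm loc}$, then $\nabla v=0$ and $\nabla^2v=0$ a.e. on $\{v=0\}$. Indeed, the gradient of a Sobolev function vanishes a.e. on its zero set [GT, Lemma 7.7]. Apply this in a chart to the components of $v$, and then to their first derivatives.

Completeness enters through the following classical lemma (cf. [Y, S]).

**Lemma 1.** *Let $1<p<\infty$. If $h\in L^p$ and $Lh=0$, then $h=0$. Moreover, $L(C_c^\infty)$ is dense in $L^p$.*

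*Proof.* Put $w=(|h|^2+\varepsilon)^{1/2}$, so that $|\nabla w|\le|\nabla h|$. Let $\chi$ be Lipschitz with compact support. Pairing $Lh=0$ with $\chi^2w^{p-2}h$ gives
$$
\int\chi^2w^{p-2}\big(|\nabla h|^2+(p-2)|\nabla w|^2+\sigma|h|^2\big)\le2\int|\chi|\,|\nabla\chi|\,w^{p-2}|h|\,|\nabla h| .
$$
The first two terms in the bracket sum to at least $c|\nabla h|^2$, where $c=\min\{1,p-1\}$. Apply Young's inequality and let $\varepsilon\to0$ to get
$$
c\sigma\int\chi^2|h|^p\le\int|\nabla\chi|^2|h|^p .
$$
Taking $\chi=(1-\mathrm{dist}(o,\cdot)/r)_+$ for a point $o\in M$ and letting $r\to\infty$ gives $h=0$. Density follows from the Hahn–Banach theorem and the first assertion for the conjugate exponent. ∎

For $f\in L^2$, the Riesz representation theorem in $W^{1,2}$ gives a solution of $Lu=f$ with $\|u\|_2\le\|f\|_2/\sigma$. By Lemma 1 it is the only solution in $L^2$. We denote it by $L^{-1}f$.

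## 3. From $L^2$ estimates to $L^q$ estimates

This section needs no curvature assumption.

**Lemma 2.** *Let $f\in L^1\cap L^2$ be a tensor field and let $\lambda>0$. Then $f=g+Lv$, where $v\in W^{1,2}$ and*
$$
|g|\le\lambda\ \text{ a.e.},\qquad\lambda\,\mu\{v\ne0\}\le\int_{\{v\ne0\}}|f| .
$$

*Proof.* The functional
$$
J(v)=\tfrac12Q(v,v)-(f,v)+\lambda\|v\|_1\in(-\infty,\infty]
$$
on $W^{1,2}$ is convex, coercive and, by Fatou's lemma, lower semicontinuous. Since $J(0)=0$, it has a minimiser $v$, and $v\in L^1$.

*First competitor: $v+t\varphi$ with $\varphi\in C_c^\infty$.* Using $\|v+t\varphi\|_1\le\|v\|_1+|t|\|\varphi\|_1$ and letting $t\to0^\pm$, we obtain
$$
|(f,\varphi)-Q(v,\varphi)|\le\lambda\|\varphi\|_1 .
$$
Thus the distribution $g=f-Lv$ lies in $L^\infty$ and satisfies $|g|\le\lambda$.

*Second competitor: $\theta v$ with $\theta=(1-\varepsilon/|v|)_+$.* By the chain rule, $\nabla(\theta v)=0$ a.e. on $\{|v|\le\varepsilon\}$, while on $\{|v|>\varepsilon\}$,
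$$
\nabla(\theta v)=\theta\,\nabla v+(1-\theta)\,\nabla|v|\otimes\frac v{|v|}.
$$
Since $0\le\theta\le1$ and $|\nabla|v||\le|\nabla v|$, we have $Q(\theta v,\theta v)\le Q(v,v)$. Also,
$$
|v|-|\theta v|=|v-\theta v|=\min\{|v|,\varepsilon\}.
$$
Therefore $J(v)\le J(\theta v)$ implies
$$
\lambda\int\min\{|v|,\varepsilon\}\le(f,v-\theta v)\le\varepsilon\int_{\{v\ne0\}}|f| .
$$
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$, using monotone convergence. ∎

**Proposition 3.** *Let $D$ be a linear differential operator of order at most two between tensor bundles, with smooth coefficients. Suppose that for some $A>0$,*
$$
\|D\varphi\|_2\le A\|L\varphi\|_2,\qquad\varphi\in C_c^\infty .
$$
*Then for $1<q\le2$,*
$$
\|D\varphi\|_q\le c_qA\|L\varphi\|_q,\qquad\varphi\in C_c^\infty ,
$$
*where $c_q$ depends only on $q$. In particular, $c_q$ does not depend on $\sigma$.*

*Proof.* We may assume $A=1$ and $q<2$. Put $U=DL^{-1}$.

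Given $f\in L^2$, Lemma 1 provides $\varphi_k\in C_c^\infty$ with $L\varphi_k\to f$ in $L^2$. Then $\varphi_k\to L^{-1}f$ in $L^2$. The sequence $D\varphi_k$ is Cauchy in $L^2$ and converges to $Uf$ in distributions. Hence $\|Uf\|_2\le\|f\|_2$.

Now let $f\in L^1\cap L^2$. Write $f=g+Lv$ as in Lemma 2, and put $\Omega=\{v\ne0\}$. By interior regularity $v\in W^{2,2}_{\rm loc}$, so locality gives
$$
Lv=0\quad\text{and}\quad Dv=0\qquad\text{a.e. outside }\Omega .
$$
The first identity says that $g=f$ outside $\Omega$. Consequently
$$
\|g\|_1\le\lambda\mu(\Omega)+\int_{M\setminus\Omega}|f|\le\|f\|_1,\qquad\|g\|_2^2\le\lambda\|f\|_1 .
$$
In particular $v=L^{-1}(f-g)$, and the second identity says that $Uf=Ug$ outside $\Omega$. By Chebyshev's inequality,
$$
\mu\{|Uf|>\lambda\}\le\mu(\Omega)+\lambda^{-2}\|g\|_2^2\le\frac2\lambda\|f\|_1 .
$$

We finish with Marcinkiewicz's argument. Splitting $f$ at height $\lambda$ gives
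$$
\mu\{|Uf|>2\lambda\}\le\frac2\lambda\int_{\{|f|>\lambda\}}|f|+\frac1{\lambda^2}\int_{\{|f|\le\lambda\}}|f|^2 .
$$
Multiply by $q\lambda^{q-1}$ and integrate over $\lambda>0$:
$$
\|Uf\|_q^q\le2^q\Big(\frac{2q}{q-1}+\frac q{2-q}\Big)\|f\|_q^q .
$$
Finally, take $f=L\varphi$. ∎

## 4. Proof of Theorem A

For $u\in C_c^\infty(M)$, the integrated Bochner formula and (1) give
$$
\|\nabla^2u\|_2^2=\|\Delta u\|_2^2-\int\mathrm{Ric}(\nabla u,\nabla u)\le\max\Big\{1,\frac K{2\sigma}\Big\}\|Lu\|_2^2 .
$$
Apply Proposition 3 with $D=\nabla^2$. ∎

## 5. Proof of Theorem B

Let $\sigma\ge1$. In this section $C$ denotes constants that depend only on $n$, $p$ and $B$, and not on $\sigma$. The fields $u,S,T$ are smooth and compactly supported.

### Step 1. A commutator identity

Let $S$ have rank $k\le2$. In an orthonormal frame, with summation over $i$, the components of $\nabla^3S$ satisfy
$$
\nabla_j\nabla_i\nabla_iS-\nabla_i\nabla_i\nabla_jS=[\nabla_j,\nabla_i]\nabla_iS+\nabla_i\big([\nabla_j,\nabla_i]S\big).
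$$
By the Ricci identity, this reads
$$
L\nabla S-\nabla LS=R*\nabla S+\nabla^*(R*S),
$$
where each $*$ stands for a universal linear combination of contractions. Pair with a tensor $T$ of rank $k+1$ and integrate the last term by parts, so that $R$ is never differentiated:
$$
\big|(\nabla S,LT)-(LS,\nabla^*T)\big|\le C\int|R|\,\big(|\nabla S|\,|T|+|S|\,|\nabla T|\big). \tag{2}
$$
For functions we also have the Bochner–Weitzenböck identity
$$
L\nabla u=\nabla Lu-\mathrm{Ric}(\nabla u,\cdot). \tag{3}
$$

### Step 2. Exponents $1<q\le2$

We claim that for $S$ of rank at most two,
$$
\|\nabla^2S\|_q+\|R\otimes\nabla S\|_q+\sqrt\sigma\,\|R\otimes S\|_q\le c_q\,C\,\|LS\|_q . \tag{4}
$$
Each term on the left has the form $\|DS\|_q$ with $D$ as in Proposition 3. It therefore suffices to prove (4) for $q=2$.

Put $N=\|LS\|_2$ and $X=\|\nabla^2S\|_2$. By (1),
$$
\|\Delta S\|_2\le N,\qquad\|\nabla S\|_2^2+\|S\|_2^2\le N^2/\sigma .
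$$
By approximation, (F) holds for compactly supported Lipschitz functions. Applying it to $|S|$ and to $|\nabla S|$ gives
$$
\|R\otimes S\|_2\le BN/\sqrt\sigma,\qquad\|R\otimes\nabla S\|_2\le B(X+N). \tag{5}
$$
Take $T=\nabla S$ in (2). The expression inside the absolute value equals $X^2-\|\Delta S\|_2^2$, so
$$
X^2\le N^2+C\big(\|R\otimes\nabla S\|_2\|\nabla S\|_2+\|R\otimes S\|_2\,X\big)\le C(N^2+NX).
$$
Hence $X\le CN$. Together with (5), this proves (4).

Taking $S=u$ and $\sigma=1$ in (4) proves Theorem B for $p\le2$.

### Step 3. Exponents $p>2$

Let $q=p/(p-1)$, and let $T$ be a 2-tensor. By (3),
$$
(L\nabla u,\nabla^*T)=(Lu,\nabla^*\nabla^*T)-\big(\mathrm{Ric}(\nabla u,\cdot),\nabla^*T\big).
$$
Insert this into (2) with $S=\nabla u$. Hölder's inequality and (4) then give
$$
\begin{aligned}
|(\nabla^2u,LT)|&\le C\int\Big(|Lu|\,|\nabla^2T|+|\nabla u|\,|R|\,|\nabla T|+|\nabla^2u|\,|R|\,|T|\Big)\\
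&\le C\Big(\|Lu\|_p+\|\nabla u\|_p+\sigma^{-1/2}\|\nabla^2u\|_p\Big)\|LT\|_q .
\end{aligned}
$$
By Lemma 1, the tensors $LT$ are dense in $L^q$. Hence
$$
\|\nabla^2u\|_p\le C\Big(\|Lu\|_p+\|\nabla u\|_p+\sigma^{-1/2}\|\nabla^2u\|_p\Big).
$$
Fix $\sigma=\sigma(n,p,B)$ so large that $C\sigma^{-1/2}\le\frac12$. Absorbing the last term yields
$$
\|\nabla^2u\|_p\le C\big(\|\Delta u\|_p+\|u\|_p+\|\nabla u\|_p\big). \tag{6}
$$

The gradient term is removed by the usual integration by parts:
$$
\int|\nabla u|^p=-\int u\,\mathrm{div}\big(|\nabla u|^{p-2}\nabla u\big)\le(\sqrt n+p-2)\int|u|\,|\nabla u|^{p-2}|\nabla^2u| .
$$
Hölder's inequality gives $\|\nabla u\|_p^2\le C\|u\|_p\|\nabla^2u\|_p$. Thus
$$
\|\nabla u\|_p\le\delta\|\nabla^2u\|_p+C\delta^{-1}\|u\|_p\qquad\text{for every }\delta>0.
$$
Substituting this into (6) with $\delta$ small proves (CZ$_p$). ∎

## 6. Proof of Corollary C

It remains to pass to the formulation of [CCT]. We use only that $P_t$ has a symmetric nonnegative kernel with $P_t1\le1$, which is true on every manifold.

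**The Kato condition implies (F).** This implication is classical (see [SV]); here is a proof. Put $V=|R|^2$, and choose $\tau>0$ with $\int_0^\tau P_sV\,ds\le1$ on $M$. The operator
$$
G=(\Delta+1)^{-1}=\int_0^\infty e^{-t}P_t\,dt
$$
has a symmetric nonnegative kernel, and
$$
GV\le\sum_{k\ge0}e^{-k\tau}P_{k\tau}\int_0^\tau P_sV\,ds\le\frac1{1-e^{-\tau}}=:B^2 .
$$
Let $\varphi\in C_c^\infty(M)$. Symmetry of the kernel and the inequality $2\varphi(x)\varphi(y)\le\varphi(x)^2+\varphi(y)^2$ give
$$
\big(V\varphi,G(V\varphi)\big)\le\int V\varphi^2\,GV\le B^2\int V\varphi^2 .
$$
The Cauchy–Schwarz inequality for the positive form $(\,\cdot\,,G\,\cdot\,)$, applied to $V\varphi$ and $(\Delta+1)\varphi$, gives
$$
\Big(\int V\varphi^2\Big)^2\le\big(V\varphi,G(V\varphi)\big)\int\big(|\nabla\varphi|^2+\varphi^2\big).
$$
These two inequalities imply (F). By Theorems A and B, (CZ$_p$) therefore holds in both cases of the corollary.

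**(CZ$_p$) implies the operator bound.** Let $\sigma>0$ be arbitrary. The resolvent $(\Delta+\sigma)^{-1}=\int_0^\infty e^{-\sigma t}P_t\,dt$ has norm at most $1/\sigma$ on $L^p$. So for $u\in C_c^\infty(M)$ we have $\sigma\|u\|_p\le\|Lu\|_p$ and $\|\Delta u\|_p\le2\|Lu\|_p$. Hence (CZ$_p$) gives
$$
\|\nabla^2u\|_p\le C(2+\sigma^{-1})\|Lu\|_p .
$$
Given $f\in L^p$, use Lemma 1 to choose $u_k\in C_c^\infty(M)$ with $Lu_k\to f$ in $L^p$. Then $u_k\to(\Delta+\sigma)^{-1}f$ in $L^p$, and $\nabla^2u_k$ is Cauchy in $L^p$. Therefore
$$
\|\nabla^2(\Delta+\sigma)^{-1}f\|_p\le C(2+\sigma^{-1})\|f\|_p .\qquad∎
$$

**Remark.** Condition (F) is strictly weaker than the hypotheses of (II), and strictly weaker than bounded curvature. Let $n\ge3$, $r_k=2^{-k}$ and $x_k=3ke_1\in\mathbb R^n$. Let $\psi\ne0$ be smooth with compact support in the unit ball. Give $\mathbb R^n$ the metric $e^{2\eta}dx^2$, where
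$$
\eta(x)=\sum_{k\ge1}r_k^{3/2}\,\psi\big((x-x_k)/r_k\big).
$$
This metric is uniformly equivalent to the Euclidean one. We have $|R|\le Cr_k^{-1/2}$ on the Euclidean ball of radius $r_k$ about $x_k$, and $R=0$ outside these balls. Thus $|R|\in L^n$, and (F) follows from the Hölder and Sobolev inequalities.

On the $k$-th ball the scalar curvature is
$$
2(n-1)\,r_k^{-1/2}\,(\Delta_{\mathbb R^n}\psi)\big((x-x_k)/r_k\big)+O(1).
$$
Since $\Delta_{\mathbb R^n}\psi$ changes sign, the Ricci curvature is not bounded below.

## References

[CCT] J. Cao, L.-J. Cheng, A. Thalmaier, *Hessian heat kernel estimates and Calderón–Zygmund inequalities on complete Riemannian manifolds*, arXiv:2108.13058.

[CCLZ] F. Chen, S. Chewi, J. Lu, M. S. Zhang, *Sharp Gaussian divergence and Bernstein–Markov inequalities*, arXiv:2609.32851.

[CJLL] R. Chen, R. Jiang, B. Li, H.-Q. Li, *The Coulhon–Duong conjecture for the Riesz transform on complete Riemannian manifolds*, arXiv:2609.23503.

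[COST] R. Caflisch, S. Osher, H. Schaeffer, G. Tran, *PDEs with compressed solutions*, Commun. Math. Sci. 13 (2015).

[CTW1] L.-J. Cheng, A. Thalmaier, F.-Y. Wang, *Covariant Riesz transform on differential forms for $1<p\le2$*, arXiv:2212.10023.

[CTW2] L.-J. Cheng, A. Thalmaier, F.-Y. Wang, *$L^p$-boundedness of the covariant Riesz transform on differential forms for $p>2$*, arXiv:2511.10922.

[DKM] C. De Filippis, T. Kuusi, G. Mingione, *Nonlinear Calderón–Zygmund theorems*, arXiv:2612.00590.

[GP] B. Güneysu, S. Pigola, *The Calderón–Zygmund inequality and Sobolev spaces on noncompact Riemannian manifolds*, Adv. Math. 281 (2015), 353–393.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HMRV] S. Honda, L. Mari, M. Rimoldi, G. Veronelli, *Density and non-density of $C_c^\infty\hookrightarrow W^{k,p}$ on complete manifolds with curvature bounds*, Nonlinear Anal. 211 (2021), 112429.

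[HW] Y. Han, B. Wang, *The covariant Riesz transforms on Riemannian manifolds*, arXiv:2603.22963; *The Calderón–Zygmund inequalities on evolving Riemannian manifolds*, arXiv:2603.22742.

[MMPV] L. Marini, S. Meda, S. Pigola, G. Veronelli, *$L^p$ gradient estimates and Calderón–Zygmund inequalities under Ricci lower bounds*, arXiv:2207.08545.

[O] E. M. Ouhabaz, *Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schrödinger operators*, arXiv:2610.19469.

[OSS] Y. Ouyang, D. Spector, C. B. Stockdale, *A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$*, arXiv:2608.18068.

[S] R. S. Strichartz, *Analysis of the Laplacian on the complete Riemannian manifold*, J. Funct. Anal. 52 (1983), 48–79.

[SV] P. Stollmann, J. Voigt, *Perturbation of Dirichlet forms by measures*, Potential Anal. 5 (1996), 109–138.

[Y] S.-T. Yau, *Some function-theoretic properties of complete Riemannian manifold and their applications to geometry*, Indiana Univ. Math. J. 25 (1976), 659–670.
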